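\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\par\noindent{\sc Proof.} }{\hfill$\Box$\par\medskip}

\title{Permutations of lowest maximal pattern complexity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear orderings of $\mathbb N$, known as infinite permutations, have complexity functions similar to those of infinite words. Avgustinovich, Frid, Kamae and Salimov proved that a permutation which is not ultimately periodic has maximal pattern complexity at least $n$, with equality for all $n$ exactly when it is Sturmian. We give a short proof of the whole theorem. In the main case, two windows show that the order of two entries depends only on the difference of two points of a rotation orbit, and a zero-sum argument then produces the Sturmian representative.
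\end{abstract}

\section{Infinite permutations}

Put $\mathbb N=\{0,1,2,\ldots\}$. An {\em infinite permutation} $\alpha=\alpha_0\alpha_1\cdots$ is a sequence of distinct reals of which we retain only the order; any sequence ordered in the same way is a {\em representative} of $\alpha$. For $i\ne j$, let $\gamma_{i,j}\in\{<,>\}$ be the relation of $\alpha_i$ to $\alpha_j$. We call $\alpha$ {\em ultimately periodic} if there are $t\ge1$ and $n_0$ such that $\gamma_{i,j}=\gamma_{i+t,j+t}$ whenever $n_0\le i<j$. Permutations and words that are not ultimately periodic are called {\em aperiodic}.

A {\em window} is a finite set $T\subset\mathbb N$ containing $0$. The {\em $T$-factor} $\alpha_{T+i}$ is the ordering of $T$ given by the entries $\alpha_{i+m}$, $m\in T$. We write $p_\alpha(T)$ for the number of different $T$-factors as $i$ runs over $\mathbb N$. The {\em maximal pattern complexity} of $\alpha$ is
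\[p^*_\alpha(n)=\max_{\#T=n}p_\alpha(T).\]

The model for results on low complexity is the following theorem of Morse and Hedlund on factors, that is, blocks of consecutive letters.

\begin{theorem}[\cite{mh1}]\label{t:mh}
An aperiodic infinite word has at least $n+1$ factors of length $n$ for every $n$.
\end{theorem}

Fon-Der-Flaass and Frid \cite{ff} showed that no such bound holds for permutations: the number of factors of an aperiodic permutation can grow arbitrarily slowly. A sharp linear bound does hold for equidistributed permutations, by a result of Avgustinovich, Frid and Puzynina \cite{afp}. Arbitrary windows were first considered for words, by Kamae and Zamboni.

\begin{theorem}[\cite{kz}]
The maximal pattern complexity of an aperiodic infinite word is at least $2n$ for every $n$.
\end{theorem}

Several quite different families of words attain this bound; the recurrent ones were classified by Le, Pavlov and Schlortt \cite{lps}. For permutations, Avgustinovich, Frid, Kamae and Salimov \cite{afks} proved that the bound is $n$ and that only Sturmian permutations attain it (see also the survey \cite{frid}). Theirs is the only earlier proof that we know of.

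In this paper we give a shorter proof of their result, stated below as Theorem~\ref{t:main}. We assume only Theorem~\ref{t:mh}, the description of Sturmian words as mechanical words, and the density of orbits of an irrational rotation.

From \cite{afks} we keep the table of relations $\gamma_{i,j}$, the elementary count in Lemma~\ref{l:count}, and the division into a Sturmian and a periodic case. The main change is in the Sturmian case. There the original proof classifies all arithmetic subsequences of the table, splits the distances into two classes, derives three arithmetic rules for these classes and solves them by descent. Claims~\ref{c:diff} and~\ref{c:sum} replace these steps. The other change is to count the distinct strings of the table (Lemma~\ref{l:strings}). This removes the induction on pairs from the lower bound, and the analysis of adjusted subpermutations from the periodic case. The windows used in the periodic case are those of \cite{afks}.

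\section{The lower bound}

For $d\ge1$ and $0\le r<d$, consider the words
\[\gamma_d=\gamma_{0,d}\,\gamma_{1,d+1}\,\gamma_{2,d+2}\cdots,\qquad
\gamma_d^r=\gamma_{r,r+d}\,\gamma_{r+d,r+2d}\,\gamma_{r+2d,r+3d}\cdots.\]
We call the words $\gamma_d$ the {\em strings} of $\alpha$. The string $\gamma_d$ interleaves the $d$ words $\gamma_d^r$, so it is ultimately periodic if and only if they all are.

\begin{lemma}\label{l:strings}
An aperiodic permutation has an aperiodic string or infinitely many distinct strings.
\end{lemma}
\begin{proof}
Finitely many ultimately periodic words have a common period $t$ from a common position $n_0$ on. For the strings of $\alpha$, this is the definition of ultimate periodicity of $\alpha$.
\end{proof}

Let $F_d(n)$ be the set of words of length $n$ that occur in at least one of $\gamma_d^0,\ldots,\gamma_d^{d-1}$.

\begin{lemma}\label{l:count}
For $T=\{0,d,\ldots,nd\}$ we have $\#F_d(n)\le p_\alpha(T)$. If equality holds, then $\alpha_{T+i}$ is determined by the word $\gamma_{i,i+d}\cdots\gamma_{i+(n-1)d,i+nd}$.
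\end{lemma}
\begin{proof}
Reading the relations between successive entries maps the $T$-factors onto $F_d(n)$. If the two sets have the same size, this map is a bijection.
\end{proof}

\begin{theorem}\label{t:low}
If $\alpha$ is ultimately periodic, then $p^*_\alpha$ is bounded. Otherwise $p^*_\alpha(n)\ge n$ for all $n$.
\end{theorem}
\begin{proof}
In the first case every $T$-factor occurs at a position less than $n_0+t$.

Let $\alpha$ be aperiodic. If some $\gamma_d^r$ is aperiodic, the bound follows from Theorem~\ref{t:mh} and Lemma~\ref{l:count}. If not, there are infinitely many distinct strings by Lemma~\ref{l:strings}. Given a window $T$, at most $2^{p_\alpha(T)}$ of them have the property that their $i$th letter is a function of $\alpha_{T+i}$. For any other string $\gamma_d$ we have $p_\alpha(T\cup\{d\})>p_\alpha(T)$. Start with $T=\{0\}$ and apply this $n-1$ times.
\end{proof}

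\section{Sturmian permutations}\label{s:st}

An infinite word with exactly $n+1$ factors of each length $n$ is called {\em Sturmian}. By a classical theorem (\cite{mh2,ch}; see \cite[Theorem 2.1.13]{lot}), a word $w=w_0w_1\cdots$ over $\{0,1\}$ is Sturmian if and only if, for some irrational $\sigma\in(0,1)$ and some real $\rho$, it is given by
\begin{equation}\label{e:mech}
w_i=\lfloor(i+1)\sigma+\rho\rfloor-\lfloor i\sigma+\rho\rfloor\qquad(i\in\mathbb N)
\end{equation}
or by the same formula with ceilings.

Take a Sturmian word $w$ and reals $x,y>0$. Let $(a_i)$ be a sequence whose increment $a_{i+1}-a_i$ is $x$ when $w_i=0$ and $-y$ when $w_i=1$. If its terms are distinct, it represents a permutation $\alpha(w,x,y)$, called a {\em Sturmian permutation}.

Reversing the order does not affect complexity. It turns $\alpha(w,x,y)$ into $\alpha(\bar w,y,x)$, where $\bar w_i=1-w_i$. If $w$ is given by ceilings, then $\bar w$ is given by floors, with parameters $1-\sigma$ and $-\rho$. So we may always assume \eqref{e:mech}.

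Let $z_i=\{i\sigma+\rho\}$, where the braces denote the fractional part. Every tail of this sequence is dense in the circle $[0,1)$. Write $w_{[i..j)}=w_i\cdots w_{j-1}$, and let $|u|_1$ be the number of ones in a word $u$. Summing \eqref{e:mech} gives
\begin{equation}\label{e:diff}
z_j-z_i=(j-i)\sigma-|w_{[i..j)}|_1\qquad(i<j).
\end{equation}
The points $c_m=\{-m\sigma\}$, $m\in\mathbb Z$, are distinct. For a finite nonempty $M\subset\mathbb Z$, those with $m\in M$ cut the circle into $\#M$ arcs of the form $[\,\cdot\,,\cdot\,)$, which we call {\em $M$-arcs}. As $z$ moves along an $M$-arc, all the numbers $\{z-c_m\}$, $m\in M$, grow at the same speed. Since $z_{i+m}=\{z_i-c_m\}$, it follows that
\begin{equation}\label{e:arc}
\text{for $m,m'\in M$, the $M$-arc containing $z_i$ determines $z_{i+m'}-z_{i+m}$.}
\end{equation}

The next theorem is due to Makarov \cite{mak} for $(x,y)=(\sigma,1-\sigma)$ and to \cite{afks} in general. We count arcs as in \cite{afks}, but for all $x$ and $y$ at once.

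\begin{theorem}\label{t:st}
If $\alpha$ is a Sturmian permutation, then $p^*_\alpha(n)=n$ for all $n$.
\end{theorem}
\begin{proof}
For $i<j$ we have $a_j-a_i=(j-i)x-(x+y)|w_{[i..j)}|_1$. By \eqref{e:diff} and \eqref{e:arc}, the $T$-arc containing $z_i$ therefore determines $\alpha_{T+i}$, so $p_\alpha(T)\le\#T$. The lower bound follows from Lemma~\ref{l:count}, since $\gamma_1$ is $w$ with its letters renamed.
\end{proof}

\section{Two facts on rotations}

We record two standard properties of Sturmian words.

\begin{lemma}\label{l:rot}
{\rm(a)} Let $w$ be given by \eqref{e:mech}, and fix $b\in\mathbb Z$ and $N\ge1$. For $i\ge\max(0,-b)$, the factor $w_{[i+b..i+b+N)}$ and the $\{b,\ldots,b+N\}$-arc containing $z_i$ determine each other.

{\rm(b)} For every Sturmian word $w$ and every $p\ge1$ there is $L$ such that, for all $i$, both letters occur among $w_i,w_{i+p},\ldots,w_{i+Lp}$.
\end{lemma}
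\begin{proof}
(a) Rotating by $b\sigma$, we may take $b=0$. The arc determines the factor by \eqref{e:diff} and \eqref{e:arc}. There are $N+1$ arcs and $N+1$ factors, so the correspondence is bijective.

(b) Assume \eqref{e:mech}, so that $w_i=1$ exactly when $z_i\in[1-\sigma,1)$. Choose $L$ so that the points $\{kp\sigma\}$, $0\le k\le L$, leave only gaps shorter than $\min(\sigma,1-\sigma)$. Every rotated copy of this set meets both $[0,1-\sigma)$ and $[1-\sigma,1)$.
\end{proof}

\section{Proof of uniqueness: the two cases}

From now on, let $p^*_\alpha(n)=n$ for all $n$. Then $\alpha$ is aperiodic by Theorem~\ref{t:low}, and
\begin{equation}\label{e:hyp}
p_\alpha(T)\le\#T\quad\text{for every window }T.
\end{equation}
Only these two properties will be used. By Lemma~\ref{l:count} we have $\#F_d(n)\le n+1$, and the second part of that lemma applies whenever $\#F_d(n)=n+1$. By Theorem~\ref{t:mh}, every aperiodic word $\gamma_d^r$ is then Sturmian. In particular, $\gamma_1$ is Sturmian or ultimately periodic.

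\section{Proof of uniqueness: Sturmian case}

Suppose that $\gamma_1$ is Sturmian, and let $w$ be this word with $0$ written for $<$ and $1$ for $>$. Reversing the order if necessary, we assume \eqref{e:mech} and use the notation of Section~\ref{s:st}.

We begin by counting the jumps of a step function on the circle. A count of boundary points also occurs in \cite[Section 6]{afks}, after the words $\gamma_d^r$ have been classified. A window consisting of a long block and one more point makes that classification unnecessary.

\begin{claim}\label{c:diff}
The relation $\gamma_{i,j}$ depends only on the real number $z_j-z_i$.
\end{claim}
\begin{proof}
Since $\sigma$ is irrational, $z_j-z_i$ determines $j-i$. So it suffices to consider the pairs with $j=i+d$ for a fixed $d\ge1$.

As $\#F_1(d)=d+1$, Lemma~\ref{l:count} shows that $w_{[i..i+d)}$ determines $\gamma_{i,i+d}$. By Lemma~\ref{l:rot}(a), we can thus write $\gamma_{i,i+d}=\Phi(z_i)$, where $\Phi$ is constant on each $\{0,\ldots,d\}$-arc. Let $J$ be the set of those $m\in\{0,\ldots,d\}$ for which $\Phi$ changes its value at $c_m$. Choose $N$ so large that all $\{0,\ldots,N\}$-arcs are shorter than the least distance between two of $c_0,\ldots,c_d$. The same then holds for their rotated copies, the $\{b,\ldots,b+N\}$-arcs.

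Take $T=\{0\}\cup\{d,\ldots,d+N\}$. The factor $\alpha_{T+i}$ determines $\Phi(z_i)$. By Lemma~\ref{l:rot}(a), it also determines which of the $N+1$ arcs cut out by $c_d,\ldots,c_{d+N}$ contains $z_i$. The points $c_m$ with $m\in J\setminus\{d\}$ are interior to different arcs, and on each of these arcs $\Phi(z_i)$ takes both values, by density. Hence
\[N+1+\#(J\setminus\{d\})\le p_\alpha(T)\le N+2,\]
that is, $\#(J\setminus\{d\})\le1$. Next place the window $\{0,\ldots,N\}\cup\{N+d\}$ at position $i-N$, where $i\ge N$. The same count, with the $\{-N,\ldots,0\}$-arcs, gives $\#(J\setminus\{0\})\le1$.

If $J$ contained some $m$ with $0<m<d$, these two inequalities would force $J=\{m\}$. But a step function on a circle cannot change its value exactly once. So $J\subseteq\{0,d\}$. Thus $\Phi$ is constant on $[0,c_d)$, where $z_{i+d}-z_i=\{d\sigma\}$, and on $[c_d,1)$, where $z_{i+d}-z_i=\{d\sigma\}-1$.
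\end{proof}

Put
\[P=\{z_j-z_i:\ i,j\in\mathbb N,\ \alpha_i<\alpha_j\}\subset(-1,1)\setminus\{0\}.\]
By Claim~\ref{c:diff}, we have $\alpha_i<\alpha_j$ if and only if $z_j-z_i\in P$. We now treat $P$ like the positive cone of an ordered abelian group, following the usual route from the absence of zero sums to a separating linear function. (For translation-invariant orders on finite sets of lattice points, compare \cite{bel}.) Sums are kept inside $(-1,1)$ by combining terms of opposite signs, the idea behind the one-dimensional Steinitz lemma.

\begin{claim}\label{c:sum}
No nonempty finite sum of elements of $P$, with repetitions allowed, equals zero.
\end{claim}
\begin{proof}
Let $g,h\in P$ with $g>0>h$. Modulo $1$ we have $g\equiv k\sigma$ and $h\equiv l\sigma$ for some integers $k,l$. Choose $j\ge\max(|k|,|l|)$ with $z_j>\max(g,-h)$. Then $z_{j-k}=z_j-g$ and $z_{j+l}=z_j+h$. Hence $\alpha_{j-k}<\alpha_j<\alpha_{j+l}$, and so $g+h=z_{j+l}-z_{j-k}\in P$.

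Since $0\notin P$, a shortest zero sum would have terms of both signs. Replacing two such terms by their sum would give a shorter one.
\end{proof}

\begin{claim}\label{c:theta}
We have $\alpha=\alpha(w,\theta,1-\theta)$ for some $\theta\in(0,1)$.
\end{claim}
\begin{proof}
Consider the ratios $|w_{[i..j)}|_1/(j-i)$ for $i<j$. Let $U$ be the set of those arising from pairs with $\alpha_i<\alpha_j$, and $D$ the set of those arising from pairs with $\alpha_i>\alpha_j$. Adjacent pairs give $0\in U$ and $1\in D$, and also $\sigma\in P$ and $1-\sigma\in P$.

Every element of $U$ is less than every element of $D$. Indeed, let $k/m\in U$ and $l/n\in D$ come from pairs at distances $m$ and $n$. By \eqref{e:diff}, the numbers $m\sigma-k$ and $l-n\sigma$ lie in $P$. If $k/m\ge l/n$, then the identity
\[n(m\sigma-k)+m(l-n\sigma)+(nk-ml)\bigl(\sigma+(1-\sigma)\bigr)=0\]
contradicts Claim~\ref{c:sum}.

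If $\sup U<\inf D$, take $\theta$ strictly between them. Otherwise let $\theta$ be their common value. It is an accumulation point of $U\cup D$, because it cannot lie in both sets. By \eqref{e:diff}, a ratio arising at distance $m$ is within $1/m$ of $\sigma$, so $\sigma$ is the only accumulation point. Hence $\theta=\sigma$ is irrational and lies in neither set.

In both cases $\theta$ is strictly above $U$ and strictly below $D$. This says that $0<\theta<1$ and that $a_i=i\theta-|w_{[0..i)}|_1$ is a representative of $\alpha$. Its increments are $\theta$ for $w_i=0$ and $-(1-\theta)$ for $w_i=1$.
\end{proof}

\section{Proof of uniqueness: periodic case}

Suppose now that $\gamma_1$ is ultimately periodic. We reach a contradiction by excluding both alternatives of Lemma~\ref{l:strings}. The three counts below are adapted from \cite[Section 7]{afks}.

Deleting finitely many initial entries of $\alpha$ preserves aperiodicity and \eqref{e:hyp}. So we may assume that $\gamma_1$ is periodic, with period $p$. It contains both letters, since $\alpha$ is not monotonic.

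\begin{claim}\label{c:rows}
Every string $\gamma_d$ is constant on some residue class of positions modulo $p$, and is ultimately periodic.
\end{claim}
\begin{proof}
We may take $d\ge2$. If $\gamma_d$ took both values on every class, the pair $(\gamma_{i,i+1},\gamma_{i,i+d})$ would take four values, contrary to \eqref{e:hyp} for $T=\{0,1,d\}$. So $\gamma_d$ is constant on some class $s+p\mathbb N$.

The word $\gamma_{s,s+d}\gamma_{s+d,s+2d}\cdots$ then has the same letter at positions $0,p,2p,\ldots$, and its prefix of length $n$ belongs to $F_d(n)$. If some $\gamma_d^r$ were aperiodic, it would be Sturmian, and its factors would exhaust $F_d(n)$ for every $n$. It would thus contain all these prefixes, contrary to Lemma~\ref{l:rot}(b).
\end{proof}

\begin{claim}\label{c:mono}
For some $t\ge1$, all the sequences $\alpha_r,\alpha_{r+t},\alpha_{r+2t},\ldots$ are ultimately monotonic.
\end{claim}
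\begin{proof}
Fix $r\in\{0,\ldots,p-1\}$, and let $q=q_r$ be the least eventual period of $\gamma_p^r$. We show that, for large $i\equiv r\pmod p$, the relation $\gamma_{i,i+pq}$ depends only on $i$ modulo $pq$. The claim then follows with $t=p\,q_0\cdots q_{p-1}$.

For $q=1$ there is nothing to prove. For $q>1$, the periodic tail of $\gamma_p^r$ has $q$ distinct factors of length $q$, each containing both letters. By Claim~\ref{c:rows} with $d=p$, the set $F_p(q)$ also contains a constant word. So $\#F_p(q)=q+1$, and by Lemma~\ref{l:count} the relation $\gamma_{i,i+pq}$ is determined by $\gamma_{i,i+p}\cdots\gamma_{i+(q-1)p,i+qp}$. For large $i\equiv r\pmod p$, this word depends only on $i$ modulo $pq$.
\end{proof}

Delete finitely many more entries, so that all these sequences become monotonic. The strings remain ultimately periodic.

\begin{claim}\label{c:fin}
For all sufficiently large $d$ we have $\gamma_{d+t}=\gamma_d$.
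\end{claim}
\begin{proof}
Otherwise there are pairs $i<j$, with $j-i$ arbitrarily large, such that $\alpha_i$ lies between $\alpha_j$ and $\alpha_{j+t}$. We may assume that all of them have $i\equiv r$ and $j\equiv s\pmod t$, where $0\le r<t$ and $r<s\le r+t$. Put $\chi_k=\alpha_{r+kt}$ and $\psi_k=\alpha_{s+kt}$, and reverse the order if necessary to make $\psi$ increasing. Then
\begin{equation}\label{e:cross}
\psi_{k+l}<\chi_k<\psi_{k+l+1}
\end{equation}
for a sequence of pairs $(k,l)$ with $l\to\infty$. Here $k$ determines $l$, so $k\to\infty$ too. Two such pairs with $k<k'$ and $l<l'$ give $\chi_k<\psi_{k'+l'}<\chi_{k'}$. Hence the monotonic sequence $\chi$ is increasing, and by \eqref{e:cross} each of its terms lies below all but finitely many terms of $\psi$.

Call an integer $l\ge1$ {\em high}, {\em middle} or {\em low} at $k$ according as $\psi_{k+l}$ lies above, between or below the two entries $\chi_k<\chi_{k+1}$. Every sufficiently large $l$ takes all three positions. It is high at $0$. It is low somewhere, by \eqref{e:cross} applied to a larger value of $l$. And it is middle at the first $k$ where it is not high, because there $\chi_k<\psi_{k-1+l}<\psi_{k+l}$.

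Fix such an $l$ and three values of $k$ realizing its three positions. Choose $m>l$ so large that $m$ is high at all three. At two further values of $k$, the number $m$ is middle and low, respectively. So the quadruple $(\chi_k,\chi_{k+1},\psi_{k+l},\psi_{k+m})$ is ordered in at least five ways. This contradicts \eqref{e:hyp} for $T=\{0,\ t,\ s-r+lt,\ s-r+mt\}$.
\end{proof}

By Claims~\ref{c:rows} and~\ref{c:fin}, there are finitely many distinct strings, and all of them are ultimately periodic. This contradicts Lemma~\ref{l:strings}, so the periodic case does not occur. Together with Theorems~\ref{t:low} and~\ref{t:st} and Claim~\ref{c:theta}, this proves the theorem of Avgustinovich, Frid, Kamae and Salimov.

\begin{theorem}\label{t:main}
Let $\alpha$ be an infinite permutation. If $\alpha$ is ultimately periodic, then $p^*_\alpha$ is bounded; otherwise $p^*_\alpha(n)\ge n$ for every $n$. The equality $p^*_\alpha(n)=n$ holds for every $n$ if and only if $\alpha$ is Sturmian.
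\end{theorem}

\end{document}
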